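\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theo}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{pro}{Proposition}[section]
\def\C{{\mathbb C}}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\pl{{\mathbb P}^1}
\def\re{\operatorname{Re}}
\def\dist{\operatorname{dist}}
\begin{document}

\begin{center}
{\LARGE\bf The Exact Order of the Number of Zeros of Periods with Unitary Monodromy\\}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Consider a regular connection on $\pl$ with unitary monodromy, of rank $r$ and total Milnor number $\mu$, and a section with a pole of order $k$ at infinity. For $\mu\ge r\ge 64$ we prove that the largest possible number of zeros of one of its periods, on a segment or in a triangle free of singular points, is $r^2(\mu+k)$ up to absolute constants. The upper bound does not depend on the position of the singular points. The lower bound exceeds the maximal multiplicity of a zero by a factor of order $r$, even for periods which are bounded at infinity. It follows that an estimate for Abelian integrals of degree $n$ which uses only the rank, the local behaviour and a Hodge metric cannot be better than $n^6$. We also show that the Melnikov functions of a circular center with a speed factor of degree $n$, under perturbations of degree $m$, have $O(n^2m+n^4)$ zeros. This order is exact for $m\ge n^2$.
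\end{abstract}

\setcounter{section}{-1}
\section{Introduction}

The global Brieskorn module of a Lefschetz pencil is the module of sections of its Gauss--Manin bundle with a pole at infinity; see Movasati \cite{mov}. The integrals of such a section over the cycles of the fibers form a finite-dimensional space of multivalued functions. Three numbers measure its size: the dimension $r$, the sum $\mu$ of the Milnor numbers of the critical points, and the order $k$ of the pole. One would like to know how many zeros such a function can have. For a generic polynomial of degree $n+1$ in the plane and a 1-form of degree $n$ we can take $r=\mu=n^2$ and $k=1$, and the question is the infinitesimal Hilbert sixteenth problem.

Varchenko \cite{var} and Khovanskii \cite{kho} proved that the number of zeros of Abelian integrals is bounded in terms of the degrees. Binyamini, Novikov and Yakovenko \cite{bny} gave a doubly exponential bound. Recently Dong, Liu and Sun \cite{dls} used the Hodge metric to obtain $O(n^{12})$ for all ovals together. The multiplicity of a single zero is $O(n^4)$ by a theorem of Marde\v si\'c \cite{mar}. In the other direction, Lundberg \cite{lun} found integrals of rational forms with about $n^4$ zeros. For general Fuchsian systems there are polynomial bounds involving the distances between the poles \cite{by}, and for sums of radicals there is a bound cubic in the number of terms \cite{bklnz}. These results leave the order of growth in the rank undetermined.

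We determine this order when the monodromy is unitary, so that the Hodge metric is flat. The answer is
\[
r^2(\mu+k).
\]
The upper bound also holds for successive extensions of unitary local systems. It applies to pencils on curves, whose periods are the zero-dimensional Abelian integrals of Gavrilov and Movasati \cite{gm}, and to rational forms on families of rational curves.

The less expected half of the result is that the term $r^2\mu$ is attained. The Wronskian of the space has only $O(r(\mu+k))$ zeros, and this also bounds the multiplicities. Nevertheless there are unitary systems with $\mu=r$ whose solutions are bounded at infinity and change sign about $r^3$ times on one real segment.

{\bf Periods in differential equations:} Let $V$ be a real polynomial of degree at most $n$, and $\omega$ a real polynomial 1-form of degree at most $m$. The limit cycles of
\[
V\,d(x^2+y^2)+\epsilon\,\omega=0
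\]
which bifurcate from circles are governed, to first order, by the zeros of
\begin{equation}\label{mel}
M(t)=\oint_{x^2+y^2=t}\frac{\omega}{V}.
\end{equation}
This problem was studied by Gasull, Prohens and Torregrosa \cite{gpt}, and Lundberg \cite{lun} gave a cubic lower bound for $m=n$. We prove the upper bound $O(n^2m+n^4)$, which is of exact order for $m\ge n^2$.

We do not determine the order of growth for general polynomial Hamiltonians. Their monodromy is not unitary, and our examples are not Abelian integrals of degree $n$. What our lower bound says about that problem is the following. An invariant Hermitian form is a special case of a Hodge metric. Hence an argument which uses only $r$, $\mu$, $k$ and the existence of such a metric cannot give an exponent below six, even on a single interval.

The article is organized as follows. In \S\ref{s1} we give the definitions, state the two theorems and deduce their corollaries. The lower bound is proved in \S\ref{s2}. It starts from Lundberg's idea of evaluating a high power at a root whose argument oscillates. The new step is to produce this power from a unitary Riemann--Hilbert problem of small rank, with no growth at infinity. The upper bound is proved in \S\ref{s3}. As in \cite{dls} we use the norms of the vectors of Wronskian minors, and as in \cite{bny} we separate clusters of singular points by annuli. Petrov's argument is not used. We compare zeros with Riesz masses through Green functions, so that an annulus of any width needs only two bases and each unit of mass is counted a bounded number of times. Three auxiliary facts are proved in the appendices.

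Throughout, $a\lesssim b$ means $a\le Ab$ with an absolute constant $A$, and $a\asymp b$ means $a\lesssim b\lesssim a$.

\section{Period spaces and their zeros}\label{s1}

Let $C\subset\C$ be finite and $U=\C-C$. A {\it period space} is a finite-dimensional vector space $E$ of holomorphic germs at a point of $U$, which can be continued along every path in $U$, and which is mapped to itself by continuation along loops. Let $r,\mu\ge1$ and $k\ge0$ be integers. We say that $E$ is {\it of type} $(r,\mu,k)$ if the following conditions hold.
\begin{enumerate}
\item $\dim E\le r$.
\item In a slit neighborhood of each $c\in C$ the elements of $E$ are $O(|t-c|^{-1})$. Those which are holomorphic at $c$ form a subspace of codimension $\mu_c$, and $\sum_c\mu_c\le\mu$.
\item In a slit neighborhood of $\infty$ the elements of $E$ are $O(|t|^k)$.
\end{enumerate}
Since $E$ is invariant under monodromy, these conditions do not depend on the paths of continuation, and the estimates hold in sectors of any finite opening. At a Morse critical point of a pencil of curves the Picard--Lefschetz formula gives a contribution of at most one to $\mu_c$; this explains the name total Milnor number. Points with $\mu_c=0$ can be removed from $C$, so we assume $\#C\le\mu$.

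We call $E$ {\it unitary} if the monodromy preserves a positive definite Hermitian form on it. We call it {\it block unitary} if there are invariant subspaces
\begin{equation}\label{filt}
0=E_0\subset E_1\subset\cdots\subset E_\ell=E
\end{equation}
such that each $E_a/E_{a-1}$ carries such a form.

Here is the basic example. Let $f$ be a meromorphic function of degree $r$ on a compact Riemann surface, possibly disconnected, with $\mu$ critical points outside its poles, counted with multiplicity. Let $g$ be holomorphic outside the poles of $f$, with $g=O(f^k)$ at these poles. If $x_1(t),\ldots,x_r(t)$ are the points of $f^{-1}(t)$, then the functions
\begin{equation}\label{zero}
g(x_1(t)),\ldots,g(x_r(t))
\end{equation}
span a period space of type $(r,\mu,k)$. Indeed, the sum of these functions over a cycle of the local monodromy is holomorphic. The monodromy group is finite, so the space is unitary.

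\begin{theo}\label{upper}
Let $E$ be a block unitary period space of type $(r,\mu,k)$, and let $I$ be a branch of a non-zero element of $E$.
\begin{enumerate}
\item On a segment contained in $U$, the function $\re I$ either vanishes identically or has $\lesssim r^2(\mu+k)$ zeros.
\item In a closed triangle contained in $U$, the function $I$ has $\lesssim r^2(\mu+k)$ zeros.
\end{enumerate}
Zeros are counted with multiplicity.
\end{theo}

\begin{theo}\label{lower}
Let $\mu\ge r\ge64$ and $k\ge0$. There are a unitary period space $E$ of type $(r,\mu,k)$, a segment $J\subset U\cap\R$, and an element of $E$ which is real on $J$ and changes sign there at least
\[
10^{-5}\,r^2(\mu+k)
\]
times. If $k\ge\mu$, the space $E$ can be taken of the form (\ref{zero}).
\end{theo}

A segment in $U$ lies in a thin triangle in $U$, so the two theorems give:

\begin{cor}
For $\mu\ge r\ge64$, the maximal number of zeros of a non-zero element of a unitary period space of type $(r,\mu,k)$, on a segment or in a triangle contained in $U$, is $\asymp r^2(\mu+k)$. The same is true for block unitary spaces. For $k\ge\mu$ it is also true for the spaces (\ref{zero}).
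\end{cor}

Let $Z(n,m)$ be the supremum of the number of distinct zeros of a function $M\not\equiv0$ of the form (\ref{mel}), on an open interval of values $t>0$ for which $V$ does not vanish on the circle of integration.

\begin{cor}
For $m\ge n\ge32$ we have
\[
n^2m\lesssim Z(n,m)\lesssim n^2m+n^4.
\]
In particular $Z(n,m)\asymp n^2m$ for $m\ge n^2$.
\end{cor}

\begin{proof}
The lower bound is Lundberg's construction \cite[Lemma 5 and \S4], with the degree $2\kappa$ of his polynomial $g$ kept as a free parameter. For $D,\kappa\ge1$ it gives $V>0$ of degree at most $6D+2$ and $\omega$ of degree at most $2\kappa+6D+3$ such that $M$ has at least $D^2\kappa$ sign changes. Take $D=\lfloor n/16\rfloor$ and $\kappa=\lfloor m/4\rfloor$.

For the upper bound, fix $Z$ distinct zeros of $M$ in the interior of a compact subinterval $J$. For small $\eta>0$ one of the functions $M\pm\eta$ has at least $Z$ sign changes on $J$. These persist under a small change of $V$. Put $z=x+iy$ and $w=x-iy$. We may now assume that $X=\{V=0\}\subset\C^2$ is smooth, and that the leading form of $V$ has $n$ distinct linear factors, none proportional to $z$ or $w$. Then $t=zw$ is a proper function of degree $2n$ on $X$.

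On the circle we have $\omega=R\,dz/z$, where $R$ is a polynomial in $z,w$ of degree at most $m+1$. Hence $M/2\pi i$ is a sum of residues of $R\,dz/(zV)$ on the curve $zw=t$. At a simple intersection with $X$ the residue is $R/S$, where $S=zV_z-wV_w$. On $X$ we have $dt=-S\,dz/V_w$, and $dz/V_w$ has neither zeros nor poles. So $S$ vanishes to order $e-1$ at a point where $t$ has ramification index $e$, and $\sum(e-1)\le n^2$ by B\'ezout's theorem. Near such a point $R/S=O(|t-c|^{-1+1/e})$. The sum of the $e$ local branches is single-valued, and therefore holomorphic. At infinity $|z|$ and $|w|$ are comparable to $|t|^{1/2}$ and $|S|$ to $|z|^n$, so $R/S=O(|t|^{m+1})$.

There remains the residue at $z=0$. After the substitution $z=t/w$, both $R/w^{m+1}$ and $V/w^n$ are polynomials in $1/w$ and $t/w^2$, and the second has a non-zero constant term. This residue is thus a polynomial in $t$ of degree at most $m+1$.

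The residues and the constants span a period space of type $(2n+2,n^2,m+1)$ with finite monodromy. The sign changes of $\re(M\pm\eta)$ persist on a nearby segment parallel to $J$ which avoids the singular points. Now apply Theorem \ref{upper}.
\end{proof}

\section{Proof of Theorem \ref{lower}}\label{s2}

Say that a continuous curve in the half-plane $\re x>0$ {\it oscillates $N$ times} if, at $N+1$ successive values of the parameter, its argument is alternately greater than $\pi/8$ and less than $-\pi/8$. The first lemma is a half-plane version of \cite[Lemma 4]{lun}.

\begin{lem}\label{snake}
For every $N\ge1$ there is a rational function $f_1$ of degree at most $N+2$, with $f_1(x)=x+O(1)$ at infinity, which has the following property. For $t$ in some real segment $J_1$, the equation $f_1(x)=t$ has a simple root $\chi_1(t)$ which depends continuously on $t$ and oscillates $N$ times.
\end{lem}

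\begin{proof}
For $0<q<1$ put
\[
b(x)=\frac1{1+x}\prod_{l=1}^N\frac{x-q^l}{x+q^l},\qquad
f_1(x)=\frac{x}{1+\frac i2b(x)}.
\]
We have $|b|\le1$ in the right half-plane. By Rouch\'e's theorem, for $t>0$ the equation $x=t(1+\frac i2b(x))$ has exactly one root $\chi_1(t)$ in the disk $|x-t|<3t/4$, and this root is simple. Let $t_j=q^{j+1/2}$ for $0\le j\le N$. As $q\to0$ we have $b(\chi_1(t_j))\to(-1)^j$, and so
\[
(-1)^j\arg\chi_1(t_j)\longrightarrow\arctan\tfrac12>\pi/8 .
\]
Take $q$ small and $J_1=[t_N,t_0]$.
\end{proof}

For $\varepsilon>0$ put $f_\varepsilon(x)=\varepsilon f_1(x/\varepsilon)$ and $\chi_\varepsilon(t)=\varepsilon\chi_1(t/\varepsilon)$, where $t\in\varepsilon J_1$. This root still oscillates $N$ times, and it tends uniformly to $0$ with $\varepsilon$.

\begin{lem}\label{count}
Suppose that $\chi(t)$ oscillates $N$ times, that $p\ge0$ is an integer, and that $|G(x)/x^p-1|<1$ on the image of $\chi$. Then $\re G(\chi(t))$ changes sign at least $N(p-8)/4$ times.
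\end{lem}

\begin{proof}
Where $p\arg\chi(t)=l\pi$ with $l\in\Z$, the sign of $\re G(\chi(t))$ is $(-1)^l$. On each of $N$ successive intervals, $p\arg\chi(t)$ runs through $[-p\pi/8,p\pi/8]$, which contains at least $p/4-1$ multiples of $\pi$.
\end{proof}

In the examples below $G(\chi(t))$ is holomorphic near the segment. Its sign changes are given by finitely many strict inequalities, so they persist on a nearby parallel segment. After a translation of $t$ we may therefore assume that the segment is real and misses $C$.

\begin{pro}\label{growth}
For $N\ge2$ and $k\ge1$ there is a space (\ref{zero}) of type $(2N+1,4N,k)$, with an element whose real part changes sign at least $N(Nk-8)/4$ times on a real segment in $U$.
\end{pro}

\begin{proof}
Take $f=f_\varepsilon+x^N$ and $g=x^{Nk}$ on $\pl$. The degree of $f$ is at most $2N+1$, so $f$ has at most $4N$ critical points. Since $f(\varepsilon x)/\varepsilon=f_1(x)+\varepsilon^{N-1}x^N$, for small $\varepsilon$ the equation $f=t$ has a root which oscillates $N$ times. Apply Lemma \ref{count}.
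\end{proof}

Here the power $x^{Nk}$ was paid for by growth at infinity. We now obtain a high power in another way.

\begin{pro}\label{bounded}
For $N,K,s\ge1$ there is a unitary period space of type
\[
(N+K+2,\ 2N+K+2s+2,\ 0),
\]
with an element whose real part changes sign at least $N(Ks-9)/4$ times on a real segment in $U$.
\end{pro}

The point is that $K$ and $s$ are added in the type and multiplied in the number of zeros. Put $p=Ks-1$ and
\[
\Delta_j=[2j,2j+1],\quad \Delta=\bigcup_{j=1}^s\Delta_j,\qquad
\phi^0(t)=\Big(\frac1{t+1},\ldots,\frac1{t+K}\Big)^{\!\top}.
\]
For small $\varepsilon$ the function $f=f_\varepsilon$ is holomorphic and injective on $|x|\ge1/2$, and $f(x)-x=O(\varepsilon)$ there. Its finite critical values are $O(\varepsilon)$. For row vectors $v_1,\ldots,v_s\in\C^K$ define
\begin{equation}\label{G1}
G_1(x)=\frac1{2\pi i}\sum_{j=1}^s\int_{\Delta_j}\frac{v_j\,\phi^0(f(\xi))}{\xi-x}\,d\xi .
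\end{equation}
The next lemma is the classical normality argument for Angelesco systems; see \cite{ns}.

\begin{lem}\label{flat}
For small $\varepsilon$ we can choose $v_1,\ldots,v_s$ so that $G_1(x)=x^p(1+O(x))$ on $|x|\le1$, uniformly in $\varepsilon$.
\end{lem}

\begin{proof}
Up to the factor $2\pi i$, the first $Ks$ Taylor coefficients of $G_1$ are
\[
\sum_j\int_{\Delta_j}v_j\,\phi^0(f(\xi))\,\xi^{-l-1}d\xi,\qquad 0\le l\le p.
\]
They define a linear map $\C^{Ks}\to\C^{Ks}$. As $\varepsilon\to0$ its matrix tends to the real matrix obtained by putting $f(\xi)=\xi$. We claim that the limit is invertible.

Otherwise there is a non-zero real function $h=\sum_{l=0}^p a_l\xi^{-l-1}$ which is orthogonal, on every $\Delta_j$, to every component of $\phi^0$. These components span the functions $Q(\xi)/\prod_{l=1}^K(\xi+l)$ with $\deg Q<K$. Hence $h$ changes sign at least $K$ times in each $\Delta_j$. But $h$ has at most $p<Ks$ positive zeros.

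So we can prescribe the coefficients $0,\ldots,0,1$, with $v_j$ bounded as $\varepsilon\to0$. Then $G_1$ is uniformly bounded on $|x|\le1$, and the maximum principle gives the assertion.
\end{proof}

\begin{proof}[Proof of Proposition \ref{bounded}]
Fix $\varepsilon$ and the $v_j$ so that $|G_1(x)/x^p-1|<1/2$ on the image of $\chi_\varepsilon$. Put $\Gamma=f(\Delta)$; it is a union of $s$ disjoint analytic arcs. Let $w_j=(1,v_j)\in\C^{1+K}$, and for real $\delta$ let
\[
R_j=\exp(i\delta\,w_j^*w_j).
\]
This matrix is unitary, and $R_j-1$ has rank at most one. We look for a function $G$ of $x$, holomorphic on $\pl-\Delta$, and a vector function $\phi$ of $t$, with $\phi-\phi^0$ holomorphic on $\pl-\Gamma$, such that the column $Y=(G,\phi\circ f)$ satisfies
\begin{equation}\label{rh}
Y_+=R_jY_-\quad\hbox{on }\Delta_j .
\end{equation}
The subscripts denote boundary values from above and from below.

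For $\psi=(\psi_0,\psi')\in L^2(\Delta)^{1+K}$, let $G$ be the Cauchy integral of $\psi_0$ over $\Delta$, and let $\phi-\phi^0$ be the Cauchy integral of $\psi'\circ f^{-1}$ over $\Gamma$. By the Plemelj formula $Y_+-Y_-=\psi$. Moreover $Y_-=Y^0+{\cal C}\psi$, where $Y^0=(0,\phi^0\circ f)$ and $\cal C$ is a bounded operator on $L^2$, because the Cauchy singular integral on a smooth arc is bounded \cite{bk}. Thus (\ref{rh}) reads
\[
\psi=(R_j-1)(Y^0+{\cal C}\psi)\quad\hbox{on }\Delta_j .
\]
For small $\delta$ this equation is solved by a Neumann series, and
\[
\psi_0=i\delta\,v_j\,\phi^0\circ f+O(\delta^2)\quad\hbox{in }L^2(\Delta_j).
\]
So $G/(i\delta)\to G_1$ uniformly on $|x|\le1$. The image of $\chi_\varepsilon$ is compact and does not contain $0$. We can therefore fix $\delta\ne0$ such that Lemma \ref{count} applies to $G/(i\delta)$. It gives $N(Ks-9)/4$ sign changes.

Let $x_1(t),\ldots,x_d(t)$ be all the roots of $f=t$, where $d\le N+2$. Let $E$ be spanned by the components of
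\[
F(t)=\big(G(x_1(t)),\ldots,G(x_d(t)),\phi(t)\big).
\]
Let $C$ consist of the finite critical values of $f$, the points $-1,\ldots,-K$ and the $2s$ endpoints of $\Gamma$. Along a path avoiding $\Gamma$ and $C$ the roots are only permuted. When $t$ crosses $f(\Delta_j)$, exactly one root crosses $\Delta_j$, and the others stay in $|x|<1/2$. By (\ref{rh}) and Morera's theorem $F$ continues across the arc, and $1+K$ of its components are transformed by $R_j^{\pm1}$. Hence continuation along any loop multiplies $F$ by a unitary matrix. So $E$ is a period space, and the Hermitian norm $\|I\|=\min\{\|a\|:I=a\cdot F\}$ on it is invariant.

It remains to find the type. We have $\dim E\le d+K$, and $F$ is bounded at infinity. At the critical values $F$ is bounded. As for (\ref{zero}), they contribute at most $2d-2\le2N+2$ to $\sum\mu_c$. At each of $-1,\ldots,-K$ one component has a simple pole and the others are holomorphic.

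Finally let $c$ be an endpoint of $\Gamma$. Near $c$ the Cauchy--Schwarz inequality gives $\|F(t)\|=O(\dist(t,\Gamma)^{-1/2})$. The function $\|F\|$ is single-valued and subharmonic in a punctured neighborhood of $c$. Averaging it over the disk with center $t$ and radius $|t-c|/2$, we get $\|F(t)\|=O(|t-c|^{-1/2})$. The combinations of its components which are fixed by the local monodromy are therefore holomorphic at $c$. Since $R_j-1$ has rank at most one, $\mu_c\le1$.
\end{proof}

We now make the examples real. Let $E$ be a period space, regarded as a space of functions near a real segment in $U$, and put $I^*(t)=\overline{I(\bar t)}$. If $E$ is of type $(r,\mu,k)$, then $E+E^*$ is a period space of type $(2r,2\mu,k)$ on $\C-(C\cup\bar C)$. It contains $(I+I^*)/2$, which equals $\re I$ on the segment. It is a quotient of $E\oplus E^*$, so it is unitary if $E$ is. If $E$ is of the form (\ref{zero}), so is $E+E^*$: add the conjugate Riemann surface.

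Take $N=K=\lfloor r/16\rfloor$ and $s=\lfloor\mu/8\rfloor$. Then $N\ge\max(4,r/20)$ and $s\ge\max(8,\mu/9)$. After doubling, the spaces of both propositions are of type $(r,\mu,k)$. For $k\ge\mu$, Proposition \ref{growth} gives at least $N^2k/8$ sign changes. For $k<\mu$, Proposition \ref{bounded} gives at least $N^2s/8$. In both cases this is at least $r^2\max(\mu,k)/28800$, which proves the theorem.\qed

\medskip
One can also stop at $G_1$. The functions $G_1(x_l(t))$ and the components of $\phi^0$ span a block unitary space of the same type, made of algebraic functions and their logarithms. The sign changes persist when the $v_j$ are replaced by nearby vectors over ${\mathbb Q}(i)$. After we rescale $\phi^0$, the monodromy then acts by matrices over $\Z[i]$ whose eigenvalues are roots of unity. So these arithmetic properties do not lower the order in the block unitary class.

\section{Proof of Theorem \ref{upper}}\label{s3}

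If $C$ is empty, the elements of $E$ are polynomials of degree at most $k$. So let $C\neq\emptyset$.

The second assertion follows from the first. Enlarge the triangle slightly so that $I$ has no zeros on its boundary. On each side choose $\lambda\in\{1,i\}$ with $\re(\lambda I)\not\equiv0$. If this function has $z$ zeros on the side, the increment of $\arg I$ along it is at most $\pi(z+1)$ in absolute value. The argument principle finishes the count.

For the first assertion, an affine change of $t$ makes the segment $J$ real. Replace $E$ by $E+E^*$ and each $E_a$ in (\ref{filt}) by $E_a+E_a^*$. This at most doubles $r$ and $\mu$. The new quotients are quotients of sums of unitary representations, so they are unitary. The involution $*$ takes the monodromy along a loop to the monodromy along the conjugate loop. We can therefore average the invariant forms to make $*$ an isometry. From now on $C=\bar C$ and $E=E^*$, and we have to count the zeros on $J$ of a non-zero real element $I$ of $E$. All functions are continued along the component $J_0$ of $\R-C$ which contains $J$.

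Call a basis $I_1,\ldots,I_r$ of $E$ {\it adapted} if it consists of real functions and is divided into successive blocks which project to orthonormal bases of the $E_a/E_{a-1}$. Here we assume, as we may, that $r=\dim E$. Write $W$ for the Wronskian and put
\[
W_j=W(I_1,\ldots,I_j).
\]
For $e=\dim E_{a-1}<j\le\dim E_a$ define
\begin{equation}\label{uj}
u_j=\frac12\log\sum_S\big|W(I_1,\ldots,I_e,(I_l)_{l\in S})\big|^2,
\end{equation}
where $S$ runs over the subsets of the $a$-th block with $j-e$ elements. By the Cauchy--Binet formula, this sum is unchanged by a block triangular change of basis with unitary diagonal blocks. So $u_j$ is independent of the adapted basis and is a single-valued subharmonic function on $U$. For every adapted basis and every branch,
\begin{equation}\label{major}
\log|W_j|\le u_j .
\end{equation}
Let $\nu_j=\frac1{2\pi}\Delta u_j$ be its Riesz measure on $U$, and let $\nu=\sum_j\nu_j$.

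\begin{lem}\label{mass}
$\nu(U)\le r^2(\mu+k)$.
\end{lem}

\begin{proof}
Near $c\in C$ choose a basis of $E$ in which all but $\mu_c$ functions are holomorphic at $c$. By Cauchy's estimates, the derivatives of order less than $j$ of the remaining ones are $O(|t-c|^{-j})$. Hence the Wronskian of any $j$ elements of $E$ is $O(|t-c|^{-j\mu_c})$. At infinity it is $O(|t|^{jk})$. So
\[
u_j+j\sum_c\mu_c\log|t-c|
\]
extends to a subharmonic function on $\C$ which is at most $j(\mu+k)\log|t|+O(1)$ at infinity. Its total mass is at most $j(\mu+k)$.
\end{proof}

Call $t_0\in J_0$ {\it ordinary} if none of the Wronskians of the spaces $E_a$ vanishes at $t_0$. The other points form a discrete set.

\begin{lem}\label{basis}
Let $t_0$ be ordinary.
\begin{enumerate}
\item There is an adapted basis with $\log|W_j(t_0)|=u_j(t_0)$ for all $j$.
\item Every adapted basis can be reordered inside its blocks so that $\log|W_j(t_0)|\ge u_j(t_0)-\frac r2\log r$ for all $j$.
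\end{enumerate}
\end{lem}

\begin{proof}
We treat the blocks separately. Let $\cal L$ be the monic differential operator with kernel $E_{a-1}$. The Wronskian in (\ref{uj}) equals $W_e\cdot W(({\cal L}I_l)_{l\in S})$. Let $B$ be the square matrix with entries $({\cal L}I_l)^{(i)}(t_0)$, where $l$ runs over the block and $i=0,1,\ldots$ numbers the columns. It is real and invertible. Write $B=QB'$ with $Q$ orthogonal and $B'$ upper triangular. Then $|W_{e+i}(t_0)|\exp(-u_{e+i}(t_0))$ is the absolute value of the leading $i\times i$ minor of $Q$.

An orthogonal change of the block makes $Q=1$, which proves the first assertion. For the second, suppose that $i$ rows have been chosen, with a non-zero minor in the first $i$ columns. Subtract from column $i+1$ the combination of these columns which makes it vanish in the chosen rows. The resulting vector has norm at least one, so it has an entry of modulus at least $r^{-1/2}$. Choosing that row next multiplies the minor by this entry.
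\end{proof}

Let $\Omega$ be a disk or an annulus with closure in $U$, and let $g$ be its Green function, with singularity $-\log|t-t_0|$. Suppose that the $|W_j|$ are single-valued on $\Omega$. The function $u_j+\int_\Omega g(\cdot,t)\,d\nu_j(t)$ is harmonic, and by (\ref{major}) it majorizes $\log|W_j|$. The Poisson--Jensen formula (see \cite{ran}) gives
\begin{equation}\label{jensen}
\sum_j\ \sum_{t\in\Omega,\ W_j(t)=0}g(t_0,t)\ \le\ \sum_j\big(u_j(t_0)-\log|W_j(t_0)|\big)+\int_\Omega g(t_0,t)\,d\nu(t).
\end{equation}

\begin{lem}\label{disk}
Let $\sigma\subset J_0$ be a segment, and let $\Omega_\sigma$ be the disk with the same center and radius $|\sigma|$. If its closure lies in $U$, then $I$ has $\lesssim r+\nu(\Omega_\sigma)$ zeros on $\sigma$.
\end{lem}

\begin{proof}
We have $g\gtrsim1$ on $\sigma\times\sigma$. For every $t\in\Omega_\sigma$, the mean of $g(t_0,t)$ over $t_0\in\sigma$ is $\lesssim1$. So there is an ordinary $t_0\in\sigma$ for which the integral in (\ref{jensen}) is $\lesssim\nu(\Omega_\sigma)$. Take the basis given by the first part of Lemma \ref{basis}. By (\ref{jensen}) the $W_j$ have together $\lesssim\nu(\Omega_\sigma)$ zeros on $\sigma$. Now apply Lemma \ref{rolle}.
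\end{proof}

The next lemma is what makes the bound independent of the position of $C$.

\begin{lem}\label{ring}
Let $\Omega=\{\rho<|t-p|<\rho e^w\}$ have its closure in $U$, where $p\in\R$ and $w\ge16r$. Suppose that one of the two components of $\Omega\cap\R$ lies in $J_0$. Then $I$ has $\lesssim r^2+\nu(\Omega)$ zeros on the part of this component where
\[
4r\le\log(|t-p|/\rho)\le w-4r .
\]
\end{lem}

\begin{proof}
Put $L=4r$ and $z=\log(\pm(t-p)/\rho)$, so that our component is the interval $0<z<w$. By the symmetry $z\mapsto w-z$ it suffices to treat $[L,w/2]$.

In an adapted basis, let $T$ be a diagonal block of the monodromy $z\mapsto z+2\pi i$. It is unitary. Since the basis is real, $\bar T=T^{-1}$, so $T$ is symmetric. Its real and imaginary parts are then commuting real symmetric matrices, and a real orthogonal matrix diagonalizes $T$. So there is an adapted basis in which all the diagonal blocks are diagonal matrices. For this basis, and for each reordering of it inside the blocks, the monodromy multiplies $W_j$ by a number of modulus one. Thus the $|W_j|$ are single-valued on $\Omega$.

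By Lemma \ref{green} there is an ordinary point $t_0$, with coordinate $z_0\in[L,L+1]$, for which the integral in (\ref{jensen}) is $\lesssim L\nu(\Omega)$. The same lemma gives $g(t_0,\cdot)\ge L/4$ on $[L,w/2]$. Reorder the basis as in the second part of Lemma \ref{basis}. By (\ref{jensen}), the total number of zeros of the $W_j$ on $[L,w/2]$ is
\[
\lesssim\frac1L\big(r^2\log r+L\nu(\Omega)\big)\lesssim r^2+\nu(\Omega).
\]
Lemma \ref{rolle} completes the proof.
\end{proof}

Cover $J$ by the segments $\sigma$ of Lemma \ref{cover}. Apply Lemma \ref{disk} to each of the $\lesssim\mu$ thick segments. The other segments form $\lesssim\mu$ runs $P$, each with its annulus $\Omega_P$, and each segment of a run has length $\asymp1$ in the coordinate $\log|t-p|$. If the logarithmic width of $\Omega_P$ is less than $16r$, apply Lemma \ref{disk} to all the segments of $P$. Otherwise apply Lemma \ref{ring} to $\Omega_P$, and Lemma \ref{disk} to the segments which meet the two remaining end parts.

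We have used $\lesssim r\mu$ disks and $\lesssim\mu$ annuli, and every point of $U$ lies in $\lesssim1$ of them. So the number of zeros of $I$ on $J$ is
\[
\lesssim r\mu\cdot r+\mu\cdot r^2+\nu(U)\lesssim r^2(\mu+k)
\]
by Lemma \ref{mass}.\qed

\appendix
\section{Wronskians and Rolle's theorem}

The following estimate is due to Voorhoeve and van der Poorten \cite{vp}. For a non-zero analytic function $h$ on a fixed compact real interval, $z(h)$ denotes its number of zeros with multiplicity.

\begin{lem}\label{rolle}
Let $I_1,\ldots,I_r$ be linearly independent real analytic functions, and let $W_j=W(I_1,\ldots,I_j)$. Every non-zero real linear combination $I$ of them satisfies
\[
z(I)\le r+2\sum_{j=1}^rz(W_j).
\]
\end{lem}

\begin{proof}
Put $W_0=1$, $h_0=I$ and $h_j=W(I_1,\ldots,I_j,I)$. Jacobi's identity says that
\[
\Big(\frac{h_{j-1}}{W_j}\Big)'=\frac{W_{j-1}h_j}{W_j^2}.
\]
Suppose $h_j\not\equiv0$, and let $q\le z(W_j)$ be the number of distinct poles of $h_{j-1}/W_j$. Differentiation raises the total order of the poles by $q$. By Rolle's theorem it lowers the number of zeros by at most $q+1$. Comparing zeros minus poles on both sides, we get
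\[
z(h_{j-1})\le z(h_j)+z(W_{j-1})+z(W_j)+1 .
\]
There is a first $j\le r$ with $h_j\equiv0$, and for it $h_{j-1}$ is a constant multiple of $W_j$. Add up the preceding inequalities.
\end{proof}

\section{The Green function of an annulus}

\begin{lem}\label{green}
Let $L\ge4$ and $w\ge4L$, and let $g$ be the Green function of $\{0<\re z<w\}/2\pi i\Z$.
\begin{enumerate}
\item For $z_0\in[L,L+1]$ and $z\in[L,w/2]$ we have $g(z_0,z)\ge L/4$.
\item For every $z$ we have $\int_L^{L+1}g(z_0,z)\,dz_0\lesssim L$.
\end{enumerate}
\end{lem}

\begin{proof}
Write $z=x+iy$. For real $z_0\in[L,L+1]$,
\[
g(z_0,z)=\frac{\min(x,z_0)\,(w-\max(x,z_0))}{w}-\log\big|1-e^{-|x-z_0|+iy}\big|+h(z).
\]
The jumps of the normal derivatives of the first two terms along $x=z_0$ cancel, so $h$ is harmonic. The first term vanishes on the boundary, and there the second has modulus less than one. Hence $|h|<1$.

In the first assertion, the first term is at least $L/2$ and the second is non-negative. In the second assertion, the first term is at most $L+1$. The second term is at most $-\log(1-e^{-|x-z_0|})$, whose integral over $z_0\in\R$ is an absolute constant.
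\end{proof}

\section{A covering of a real segment}

Let $C=\bar C$ be finite and non-empty, let $d(t)=\dist(t,C)$, and let $J$ be a compact segment in a component $J_0$ of $\R-C$. Divide $J_0$ into consecutive segments $\sigma$ with $\int_\sigma dt/d(t)=1/10$, and keep the finitely many which meet $J$. Since $d$ is $1$-Lipschitz,
\begin{equation}\label{whit}
d(t)/12\le|\sigma|\le d(t)/9\qquad(t\in\sigma).
\end{equation}
In particular the disks $\Omega_\sigma$ of Lemma \ref{disk} have their closures in $U$. Call $\sigma$ {\it thick} if there are $t\in\sigma$ and $c,c'\in C$ with
\[
|t-c|\le10d(t),\qquad|t-c'|\le10d(t),\qquad|c-c'|\ge d(t)/10 .
\]
A {\it run} is a maximal union of consecutive segments which are not thick.

\begin{lem}\label{cover}
There are $\lesssim\#C$ thick segments and $\lesssim\#C$ runs. For each run $P$ there is $p\in\R-P$ such that $|t-p|\asymp d(t)$ on $P$, and the annulus $\Omega_P$ swept out by rotating the interior of $P$ around $p$ has its closure in $U$. Every point lies in $\lesssim1$ of the sets $\Omega_\sigma$ and $\Omega_P$.
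\end{lem}

\begin{proof}
Let $t$ belong to a run $P$. The points of $C$ within distance $10d(t)$ of $t$ form a set $C'$ of diameter less than $d(t)/10$, so they all lie within distance $1.1d(t)$. No point of $C$ is at distance $2d(t)$, and hence $C'$ does not depend on $t\in P$. It is invariant under conjugation. Let $p$ be the real part of one of its points. Then $p$ lies in the convex hull of $C'$, so $C'$ is within $d(t)/10$ of $p$, and $0.9d(t)\le|t-p|\le1.1d(t)$. If $|z-p|=|t-p|$, it follows that
\[
|z-t|\le2.2\,d(t),\qquad 0.8\,d(t)\le d(z)\le1.2\,d(t).
\]
This proves the assertions about a single run.

Now fix $z\in U$. If $z\in\Omega_\sigma$, then by (\ref{whit}) the segment $\sigma$ has length $\asymp d(z)$ and lies within distance $\lesssim d(z)$ of $z$. If $z\in\Omega_P$, then some segment of $P$ has the same two properties. The segments have disjoint interiors, so only $\lesssim1$ of them can do so. This bounds the overlap.

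Finally let $\sigma$ be thick, with corresponding points $c,c'$. The affine map taking $c,c'$ to $0,1$ takes $\Omega_\sigma$ to a disk of radius $\gtrsim1$ inside a fixed bounded set. So $\Omega_\sigma$ has area $\gtrsim1$ in the hyperbolic metric of $\C-\{c,c'\}$. By the Schwarz lemma the same is true in the hyperbolic metric of $U$. The total area of $U$ is $2\pi(\#C-1)$ and the overlap is bounded, so there are $\lesssim\#C$ thick segments. The number of runs exceeds the number of thick segments by at most one.
\end{proof}

\end{document}
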